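\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\diag}{diag}

\title{The Burau estimate and forms of least energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Evaluating the Burau matrix of a braid at a point of the unit circle
  gives a lower bound for the braid's entropy. Band and Boyland found
  the roots of unity at which this bound is attained. For a
  pseudo-Anosov braid the only candidate is $-1$, and the bound is
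  attained there exactly when the invariant foliations have odd order
  at every puncture and even order at every interior singularity. We
  give a short proof which treats all points of the circle at once. It
  compares the energy of a harmonic $1$-form with that of its pullback,
  and needs no Markov partitions, Perron--Frobenius theory or
  ergodicity. The theorem for reducible braids follows as well.
\end{abstract}

\section{Introduction}

A braid $\beta$ on $n$ strings is an isotopy class of homeomorphisms of
the disk with $n$ punctures. Its entropy $\htop(\beta)$, the infimum of
the topological entropies in the class, measures how complicated the
dynamics of any such homeomorphism must be. The reduced Burau matrix
$B(t)$ of $\beta$ gives a bound which is easy to compute. Writing $\sr$
for the spectral radius, Fried \cite{Fri} and Kolev \cite{Kol} showed
that
\begin{equation}\label{eq:estimate}
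  \htop(\beta)\ \geq\ \log\sr B(\eta)\qquad\text{whenever }|\eta|=1 .
\end{equation}
Following Band and Boyland \cite{BB}, we call this the \emph{Burau
  estimate} and say that it is \emph{sharp at $\eta$} when equality
holds. Their main theorem is the following statement for $\eta$ a root
of unity.

\begin{theorem}\label{thm:main}
  Let $\beta$ be a pseudo-Anosov braid and let $|\eta|=1$. The Burau
  estimate is sharp at $\eta$ if and only if $\eta=-1$ and the
  invariant foliations of $\beta$ have odd order at every puncture and
  even order at every interior singularity.
\end{theorem}

The ``if'' direction goes back to Song, Ko and Los \cite{SKL}. Band and
Boyland also settled the reducible case, which is
Theorem~\ref{thm:reducible} below, and drew the next consequence, again
for roots of unity.

\begin{theorem}\label{thm:power}
  If the Burau estimate for a braid on $n\geq3$ strings is sharp
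  anywhere on the unit circle, then it is sharp at a root of unity
  whose order is a power of $2$ and is at most $2n/3$.
\end{theorem}

The proof in \cite{BB} assembles the matrices $B(\eta)$ with $\eta^k=1$
into the action on the homology of a $k$-fold cover. It then relies on
the fact that, for orientable foliations, the expansion factor is up to
sign a simple dominant eigenvalue on homology. That fact is obtained
from Markov partitions, a theorem of Rykken \cite{Ryk} and the
Perron--Frobenius theorem (see also \cite{McM03,KS}), and a further
double cover deals with non-orientable foliations. Points of the circle
of infinite order are out of reach of this method, and the result for
them was only announced in \cite{BB}. For maps with orientable
foliations, Koberda \cite{Kob} treats characters of infinite order by a
separate argument with train tracks and the Teichm\"uller polynomial.

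The proof here works with one value of $\eta$ at a time and quotes
nothing about the spectrum of a pseudo-Anosov map. An eigenvector of
$B(\eta)$ is a twisted cohomology class. Take the form $u\,dx+v\,dy$ of
least energy in this class, where $x$ and $y$ are the coordinates which
the map multiplies by $\lambda$ and $\lambda^{-1}$. If the eigenvalue
has modulus $\lambda$, a one-line inequality forces $v=0$, and then $u$
is locally constant. So the twisting must match the sign ambiguity of
$dx$. Reading this off around the singularities gives both $\eta=-1$
and the parity conditions. All we use about the map is that it is
locally affine on a flat surface of finite area.

The tools are not new. Twisted cohomology is Fried's setting
\cite{Fri}. The least energy in a class is the square of its Hodge
norm. The extremal growth of this norm under Teichm\"uller deformations
is the basis of Forni's spectral gap theorem \cite{For02}, which he has
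extended to unitary twistings on translation surfaces \cite{For19}.
Proposition~\ref{prop:key} is a version of that principle for a single
map. McMullen has used complex analysis to compare entropy with the
action on the homology of finite covers \cite{McM13a}, and Hodge theory
to study the Burau representation \cite{McM13b}. What we add is the
observation that one orthogonal projection is enough to prove the
theorems above.

\section{Preliminaries}

\subsection{Conventions}

Throughout, $n\geq 3$ and $\eta$ is a complex number of modulus one.
Cochains and differential forms are complex valued. Call a
finite-dimensional vector space with a linear operator \emph{neutral}
if all the eigenvalues have modulus one. Passing to generalized
eigenspaces preserves exactness, so we have the following principle.
\begin{itemize}
\item[(E)] If $U\to V\to V'\to U'$ is an exact sequence of
  finite-dimensional spaces with compatible operators, and $U$ and $U'$
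  are neutral, then $V$ and $V'$ have the same eigenvalues off the unit
  circle.
\end{itemize}

\subsection{Braids and the Burau cover}

Let $D$ be the closed disk with $n$ interior points removed, and let
$\tau:H_1(D;\Z)\to\Z$ be the total winding number about these points.
The \emph{Burau cover} $\wt D\to D$ is the infinite cyclic cover defined
by $\tau$. We choose the generator $T$ of its deck group so that the
lift of a loop $\gamma$ starting at $p$ ends at $T^{\tau(\gamma)}p$. The
preimage of a subset $Y\subset D$ is written $\wt Y$.

A homeomorphism representing $\beta$ fixes $\partial D$ pointwise. It
has a unique lift fixing the preimage of $\partial D$ pointwise. This
lift commutes with $T$, and we denote it by the same letter. With $t$
acting as $T$, the group $H_1(\wt D;\Z)$ is a free
$\Z[t^{\pm1}]$-module of rank $n-1$, and $B(t)$ is the matrix of the
lift on this module. At $t=1$ the representation factors through the
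symmetric group, so $\sr B(1)=1$.

\subsection{The Thurston representative}\label{sub:thurston}

We recall the Nielsen--Thurston classification \cite{Thu,FLP}. The
braid $\beta$ has a representative $\Phi$ preserving a finite union $A$
of disjoint closed annuli, none null-homotopic and one a collar of
$\partial D$, with the following property. On each component of the
closure of $D\setminus A$, which we call a \emph{piece}, the first
return map of $\Phi$ is of finite order or pseudo-Anosov. The braid is
\emph{pseudo-Anosov} if $A$ is just the collar and the one piece is
pseudo-Anosov.

Replacing $\beta$ by $\beta^N$ multiplies both sides of
\eqref{eq:estimate} by $N$ and changes neither the pieces nor their
foliations. We may therefore assume that $\Phi$ preserves every piece
and every circle of $\partial A$. Then $\htop(\beta)$ is the logarithm
of the largest expansion factor of a pseudo-Anosov piece, and is zero
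if there is no such piece. Entropy enters only through this standard
formula.

\subsection{Flat charts and the orientation character}\label{sub:flat}

Let $X$ be a pseudo-Anosov piece with expansion factor $\lambda>1$. Its
foliations have an \emph{order} (number of prongs) $\kappa\geq1$ at each
puncture and boundary circle, and an order $\kappa\geq3$ at each point
of the finite set $S$ of interior singularities. The
Euler--Poincar\'e formula $\sum(2-\kappa)=4$ shows that at least four
of the orders equal one. Hence:
\begin{itemize}
\item[(O)] At least three of the punctures and inner boundary circles
  of $X$ have order one.
\end{itemize}

The \emph{regular part} $W=X\setminus(\partial X\cup S)$ is
homeomorphic to a finitely punctured sphere. The transverse measures
give it an atlas of \emph{flat charts} $(x,y)$, which we take to be
small disks, with transition maps $(x,y)\mapsto\pm(x,y)+\text{const}$.
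The area of $W$ is finite, and in these charts
\begin{equation}\label{eq:affine}
  d\Phi=\pm\diag(\lambda,\lambda^{-1}).
\end{equation}
In particular $\Phi$ preserves area. We give $\wt W$ the lifted charts.

Multiplying the signs of the transition maps along a loop defines the
\emph{orientation character} $\eps:H_1(W;\Z)\to\{\pm1\}$. It takes the
value $(-1)^\kappa$ on a small loop around a puncture, boundary circle
or interior singularity of order $\kappa$, so it is nontrivial by (O).
The double cover of $W$ defined by $\eps$, completed to a branched
cover of $X$, is the \emph{orientation double cover} of the foliations.

\section{Twisted cohomology and substituting points of the circle}

In this section we translate eigenvectors of $B(\eta)$ into
differential forms. For $Y\subset D$, let $H^*_\eta(Y)$ be the
cohomology of the complex of singular cochains $c$ on $\wt Y$ with
$T^*c=\eta c$. This is the cohomology of $Y$ with coefficients in the
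rank one local system given by the character
$\eta^\tau:\gamma\mapsto\eta^{\tau(\gamma)}$. If $\Phi$ preserves $Y$,
then it acts on $H^*_\eta(Y)$ by pullback.

Likewise, an \emph{$\eta$-function} or \emph{$\eta$-form} on $Y$ is a
function or $1$-form $\omega$ on $\wt Y$ with $T^*\omega=\eta\omega$. An
$\eta$-form is \emph{exact} if it is the differential of a smooth
$\eta$-function, and its support is regarded as a subset of $Y$. Since
$|\eta|=1$, the modulus of an $\eta$-function descends to $Y$, and so
does $\omega\wedge\bar\theta$ for two $\eta$-forms $\omega,\theta$.

Besides homotopy invariance, excision and the usual exact sequences, we
use three textbook facts about local coefficients (see \cite{BT,Spa}).
\begin{itemize}
\item If $Y$ is a circle or an annulus on which $\eta^\tau$ is
  nontrivial, then $H^*_\eta(Y)=0$. If $\eta^\tau$ is trivial there,
  multiplication by a locally constant $\eta$-function of modulus one
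  identifies $H^*(Y;\C)$ with $H^*_\eta(Y)$.
\item (De Rham.) $H^1_\eta(W)$ is the space of smooth closed
  $\eta$-forms on $W$ modulo the exact ones.
\item (Poincar\'e duality.) If a closed $\eta$-form $\omega$ on $W$ is
  not exact, then $\int_W\omega\wedge\bar\theta\neq0$ for some smooth
  closed $\eta$-form $\theta$ of compact support.
\end{itemize}

\begin{lemma}\label{lem:burau}
  The matrix $B(\eta)$ and the action of $\Phi$ on $H^1_\eta(D)$ have
  the same eigenvalues off the unit circle.
\end{lemma}

\begin{proof}
  Since the deck group acts freely on singular simplices, $T^*-\eta$ is
  surjective on the cochains of $\wt D$. As in \cite{Mil}, the
  resulting long exact sequence gives
  \[
    H^0(\wt D;\C)\to H^1_\eta(D)\to K\to0,
  \]
  where $K$ is the kernel of $T^*-\eta$ on $H^1(\wt D;\C)$. Thus $K$
  consists of the homomorphisms $c:H_1(\wt D;\Z)\to\C$ with
  $c(t\zeta)=\eta c(\zeta)$. Evaluation on a module basis identifies
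  $K$ with $\C^{n-1}$, and $\Phi^*$ with the transpose of $B(\eta)$.
  The action on $H^0(\wt D;\C)=\C$ is trivial, so (E) applies.
\end{proof}

\begin{lemma}\label{lem:support}
  Let $X$ be a pseudo-Anosov piece with regular part $W$, and let
  $|\mu|\neq1$.
  \begin{enumerate}
  \item[(a)] $\mu$ is an eigenvalue of $\Phi^*$ on $H^1_\eta(X)$ if and
    only if it is one on $H^1_\eta(W)$.
  \item[(b)] Every eigenvector in $H^1_\eta(W)$ with eigenvalue $\mu$
    is represented by a form of compact support.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) We may replace $X$ by $X^\circ=X\setminus\partial X$. By
  excision, $H^1_\eta(X^\circ,W)=0$ and $H^2_\eta(X^\circ,W)$ is the
  space of $\eta$-functions on $S$. The latter is neutral, because
  $\Phi^*$ preserves its supremum norm. Apply (E) to the sequence of
  the pair.

  (b) Let $\omega$ represent the eigenvector. Choose disjoint annular
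  neighborhoods $U_e$ of the ends $e$ of $W$, with core loops
  $\gamma_e$. If $\eta^{\tau(\gamma_e)}\neq1$, then $\omega$ is exact
  on $U_e$. For each of the other ends, let $r_e$ be the modulus of the
  integral of $\omega$ along a lift of $\gamma_e$. This depends only on
  the class of $\omega$ and the free homotopy class of $\gamma_e$, and
  it vanishes just when $\omega$ is exact on $U_e$. The map $\Phi$
  permutes these ends, and $r_{\Phi(e)}=|\mu|\,r_e$. Summing over $e$
  shows that every $r_e$ is zero.

  So $\omega=df_e$ on $U_e$ for every end $e$. Replace $\omega$ by
  $\omega-\sum_e d(\rho_ef_e)$, where $\rho_e$ is a smooth function on
  $W$ supported in $U_e$ and equal to $1$ near $e$.
\end{proof}

\section{Expansion and first cohomology}

Fix a pseudo-Anosov piece, with $W$, $\lambda$ and $\eps$ as in
Section~\ref{sub:flat}. We now decide when $H^1_\eta(W)$ has an
eigenvalue as large as $\lambda$. Call a nonzero $\eta$-form on $W$
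\emph{horizontal} if it is a constant multiple of $dx$ in each flat
chart of $\wt W$.

\begin{lemma}\label{lem:horizontal}
  A horizontal $\eta$-form exists if and only if $\eta^\tau=\eps$ on
  $H_1(W;\Z)$.
\end{lemma}

\begin{proof}
  Prescribe the value $c\,dx\neq0$ at one point $p\in\wt W$. Since $W$
  is connected, all other values are then forced, by continuation along
  paths and by the rule $T^*\alpha=\eta\alpha$. For a loop $\gamma$
  based at the image of $p$, continuation along its lift gives
  $\eps(\gamma)c\,dx$ at $T^{\tau(\gamma)}p$, while the rule gives
  $\eta^{\tau(\gamma)}c\,dx$. The form is well defined precisely when
  these agree for all $\gamma$.
\end{proof}

\begin{proposition}\label{prop:key}
  Every eigenvalue of $\Phi^*$ on $H^1_\eta(W)$ has modulus at most
  $\lambda$. There is one of modulus $\lambda$ if and only if
  $\eta^\tau=\eps$ on $H_1(W;\Z)$.
\end{proposition}

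\begin{proof}
  For an $\eta$-form $\alpha=u\,dx+v\,dy$, the moduli $|u|$ and $|v|$
  are well-defined functions on $W$. Let $\cH$ be the Hilbert space of
  measurable $\eta$-forms of finite energy
  \[
    \|\alpha\|^2=\int_W\bigl(|u|^2+|v|^2\bigr)\,dx\,dy .
  \]
  By \eqref{eq:affine} and the invariance of area,
  \begin{equation}\label{eq:energy}
    \|\Phi^*\alpha\|^2
    =\int_W\bigl(\lambda^2|u|^2+\lambda^{-2}|v|^2\bigr)\,dx\,dy .
  \end{equation}
  Let $E\subset\cH$ be the closure of the space of exact forms of
  finite energy. Since $\Phi^*$ is bounded, $\Phi^*E\subset E$.

  Suppose that $\mu$ is an eigenvalue with $|\mu|\geq\lambda$. By
  Lemma~\ref{lem:support}(b), an eigenvector is represented by a smooth
  closed form $\omega\in\cH$. Let $\alpha=u\,dx+v\,dy$ be the
  orthogonal projection of $\omega$ to $E^\perp$. If $\theta$ is a
  smooth closed $\eta$-form of compact support, then
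  $\xi\mapsto\int_W\xi\wedge\bar\theta$ is continuous on $\cH$, and it
  vanishes on $E$ by Stokes' theorem. Hence
  \begin{equation}\label{eq:pairing}
    \int_W\alpha\wedge\bar\theta=\int_W\omega\wedge\bar\theta ,
  \end{equation}
  and Poincar\'e duality shows that $\alpha\neq0$.

  Both $\Phi^*\omega-\mu\omega$ and $\omega-\alpha$ lie in $E$. So
  $\Phi^*\alpha-\mu\alpha$ lies in $E$ and is orthogonal to $\alpha$.
  By Pythagoras,
  \[
    \|\Phi^*\alpha\|^2\ \geq\ |\mu|^2\|\alpha\|^2
    \ \geq\ \int_W\bigl(\lambda^2|u|^2+\lambda^2|v|^2\bigr)\,dx\,dy .
  \]
  Comparing with \eqref{eq:energy} gives $v=0$ and $|\mu|=\lambda$.

  Now take a smooth function $f$ with compact support in one flat chart
  of $\wt W$, and extend it to an $\eta$-function supported in the
  translates of that chart. The relation $\alpha\perp df$ and equation
  \eqref{eq:pairing} with $\theta=df$ say, respectively, that in the
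  chart
  \[
    \int u\,\bar f_x\,dx\,dy=0
    \qquad\text{and}\qquad
    \int u\,\bar f_y\,dx\,dy=\int\omega\wedge d\bar f=0 .
  \]
  Both weak derivatives of $u$ vanish, so $u$ agrees almost everywhere
  in the chart with a constant. Thus $\alpha$ is horizontal, and
  $\eta^\tau=\eps$ by Lemma~\ref{lem:horizontal}.

  Conversely, suppose that $\eta^\tau=\eps$ and let $\alpha=u\,dx$ be
  horizontal. It is closed, and $|u|$ is a nonzero constant. By
  \eqref{eq:affine}, the ratio of $\Phi^*\alpha$ to $\alpha$ is a
  locally constant function on $W$ of modulus $\lambda$. So
  $\Phi^*\alpha=\mu\alpha$ with $|\mu|=\lambda$, and it remains to show
  that $\alpha$ is not exact.

  If $\alpha=df$, then $\Phi^*f-\mu f$ is a locally constant
  $\eta$-function. It is zero, because $\eta^\tau=\eps$ is nontrivial.
  Hence $|f|\circ\Phi=\lambda|f|$ on $W$, and the disjoint sets
  $\{\lambda^k\leq|f|<\lambda^{k+1}\}$, $k\in\Z$, all have the same
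  area. As the area of $W$ is finite, they all have area zero. So
  $f=0$, which contradicts $\alpha\neq0$.
\end{proof}

\section{Sharpness for pseudo-Anosov braids}

We prove Theorem~\ref{thm:main} together with the description by
covering spaces which accompanies it in \cite[Section~5]{BB}. Write
$D^{(k)}=\wt D/T^k$ for the $k$-fold Burau cover.

\begin{theorem}\label{thm:pA}
  Let $\beta$ be a pseudo-Anosov braid with expansion factor $\lambda$.
  Then $\sr B(\eta)\leq\lambda$ on the unit circle, and these four
  conditions are equivalent.
  \begin{enumerate}
  \item[(a)] Equality holds at some point of the circle.
  \item[(b)] Equality holds at $-1$ and at no other point of the
    circle.
  \item[(c)] Every puncture has odd order, and every interior
    singularity has even order.
  \item[(d)] Away from the collar, $D^{(2)}$ is the orientation double
    cover of the invariant foliations.
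  \end{enumerate}
\end{theorem}

\begin{proof}
  The inclusion of the single piece $X$ in $D$ is a homotopy
  equivalence. By Lemmas~\ref{lem:burau} and~\ref{lem:support}(a), the
  eigenvalues of $B(\eta)$ off the unit circle are those of $\Phi^*$ on
  $H^1_\eta(W)$. Proposition~\ref{prop:key} now gives
  $\sr B(\eta)\leq\lambda$, with equality if and only if
  $\eta^\tau=\eps$.

  The group $H_1(W;\Z)$ is generated by small loops around the
  punctures, on which $\tau=1$, and small loops around the interior
  singularities, on which $\tau=0$. So $\eta^\tau=\eps$ says that
  \[
    (-1)^\kappa=
    \begin{cases}
      \eta&\text{at each puncture,}\\
      1&\text{at each interior singularity.}
    \end{cases}
  \]
  Some puncture has order one by (O), so this holds if and only if
  $\eta=-1$ and (c) is true. Hence (a), (b) and (c) are all equivalent
  to $(-1)^\tau=\eps$. This equation says that the two double covers in
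  (d) are isomorphic over $W$, or equivalently over $X$.
\end{proof}

\begin{remark}
  The function $\eta\mapsto\sr B(\eta)$ is continuous. So when (c)
  fails, even its supremum over the circle is strictly less than
  $\lambda$.
\end{remark}

\section{Sharpness for reducible braids}

\subsection{Burau orientable pieces}

Let $X$ be a pseudo-Anosov piece of an arbitrary braid. Number its
punctures and inner boundary circles $1,\dots,r$. Let $\kappa_j$ be the
order of the $j$th one, and let $m_j\geq1$ be the number of punctures of
$D$ which it encloses, with $m_j=1$ for a puncture. Put
\[
  a(X)=\gcd(m_1,\dots,m_r).
\]
As in \cite{BB}, call $X$ \emph{Burau orientable} if its foliations
become orientable when lifted to some $D^{(k)}$. For roots of unity,
the next theorem is the main result of \cite[Section~6]{BB}.

\begin{theorem}\label{thm:reducible}
  Let $\beta$ be a braid with $\htop(\beta)=\log\lambda>0$.
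  \begin{enumerate}
  \item[(1)] A pseudo-Anosov piece $X$ is Burau orientable if and only
    if all its interior singularities have even order and
    $\kappa_j\equiv m_j/a(X)\pmod 2$ for every $j$.
  \item[(2)] The Burau estimate is sharp at a point $\eta$ of the unit
    circle if and only if $\eta^{a(X)}=-1$ for some Burau orientable
    piece $X$ with expansion factor $\lambda$.
  \end{enumerate}
\end{theorem}

\subsection{An example}

We borrow an example from \cite{BB}. In the pseudo-Anosov $3$-braid
$\sigma_1\sigma_2^{-1}$, replace each string by $m\geq2$ parallel
strings. The one pseudo-Anosov piece is a disk with three holes. By the
Euler--Poincar\'e formula, its boundary circles have order one and it
has no interior singularities. Here $m_1=m_2=m_3=a(X)=m$, so the
estimate is sharp exactly where $\eta^m=-1$. If $m$ is a power of $2$,
all these points have order $2m=2n/3$, and the bound in
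Theorem~\ref{thm:power} is attained.

\subsection{Proofs of Theorems~\ref{thm:reducible} and~\ref{thm:power}}

\begin{proof}[Proof of Theorem~\ref{thm:reducible}]
  Fix a pseudo-Anosov piece $X$ and put $a=a(X)$. Evaluated on the
  generators of $H_1(W;\Z)$, the equation $\eta^\tau=\eps$ says that
  the interior singularities have even order and that
  $\eta^{m_j}=(-1)^{\kappa_j}$ for all $j$. These equations give
  $\eta^{2a}=1$, and then $\eta^a=-1$ because some $\kappa_j$ equals
  one. When $\eta^a=-1$ we have $\eta^{m_j}=(-1)^{m_j/a}$. Therefore
  \begin{equation}\label{eq:solve}
    \eta^\tau=\eps\iff
    \eta^a=-1\text{ and the parity conditions in (1) hold.}
  \end{equation}

  The foliations become orientable in $D^{(k)}$ exactly when $\eps$ is
  trivial on the kernel of $\tau\bmod k$ in $H_1(W;\Z)$. Every
  character of a subgroup of $\Z/k\Z$ extends to the whole group, so
  this means that $\eps=\eta^\tau$ for some $k$th root of unity $\eta$.
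  Now (1) follows from \eqref{eq:solve}.

  For (2), let $C$ be the union of the circles along which $A$ meets
  the pieces, and consider the Mayer--Vietoris sequence
  \[
    H^0_\eta(C)\to H^1_\eta(D)\to
    H^1_\eta(A)\oplus\bigoplus_X H^1_\eta(X)\to H^1_\eta(C).
  \]
  The cohomology of an invariant circle or annulus is neutral. Indeed,
  it is either zero or identified with the ordinary cohomology by a
  locally constant $\eta$-function, which $\Phi^*$ multiplies by a
  scalar of modulus one. The cohomology of a finite order piece $X$ is
  also neutral, since a power of $\Phi$ acts on $\wt X$ as a power of
  $T$.

  By (E) and Lemmas~\ref{lem:burau} and~\ref{lem:support}(a), the
  eigenvalues of $B(\eta)$ off the unit circle are therefore those of
  $\Phi^*$ on the spaces $H^1_\eta(W)$ of the pseudo-Anosov pieces. By
  Proposition~\ref{prop:key}, none has modulus greater than $\lambda$,
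  and one has modulus $\lambda$ if and only if $\eta^\tau=\eps$ on some
  piece with expansion factor $\lambda$. Together with
  \eqref{eq:solve} and (1), this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
  If $\htop(\beta)=0$, the estimate is sharp at $1$, which has order
  $2^0$. Otherwise Theorem~\ref{thm:reducible} provides a piece $X$
  such that the estimate is sharp at every solution of
  $\eta^{a(X)}=-1$. Write $a(X)=2^sb$ with $b$ odd. Then
  $e^{\pi i/2^s}$ is a solution, and its order is $2^{s+1}\leq2a(X)$.
  By (O) we have $r\geq3$, so $3a(X)\leq m_1+\dots+m_r\leq n$. The
  order is thus at most $2n/3$.
\end{proof}

\end{document}
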